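\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\distr}{\mathscr{D}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Dcan}{\mathsf{D}}
\newcommand{\Rcan}{\mathfrak{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tor}{Tor}
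\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\diam}{diam}

\title{Maximal diameter rigidity in contact sub-Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the equality case of the Bonnet-Myers theorem for contact manifolds due to Agrachev, Barilari and Rizzi: in every dimension $2d+1\geq 5$, the bound on the sub-Riemannian diameter is attained only by the Hopf sphere. We assume no symmetry, no integrability and no bound on the torsion. The proof combines two results on manifolds whose canonical Ricci curvature is at least that of the sphere. Two points at maximal distance are the poles of an embedded copy of the equator, and only the Hopf sphere contains a totally geodesic equator. The latter is a contact counterpart of the hemisphere theorem of Hang and Wang. We deduce a diameter sphere theorem for precompact families of contact manifolds.
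\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Sub-Riemannian comparison geometry now has a good supply of inequalities. The canonical curvatures, which appear in the normal form of the Jacobi equation \cite{ZL}, control conjugate points and the diameter \cite{BR-comparison}. Agrachev, Barilari and Rizzi \cite{ABR} computed them on contact manifolds and obtained a sharp Bonnet-Myers theorem that requires no symmetry. Much less is known about the cases of equality. The Riemannian prototype is Cheng's theorem \cite{Cheng}, by which only the round sphere attains the Bonnet-Myers bound. A statement of this kind shows that a notion of curvature is fine enough to recognize the model space.

The purpose of this paper is to prove the analogue of Cheng's theorem in contact geometry. The hypothesis is exactly the one of \cite{ABR}. It involves only $2d-2$ of the $2d$ directions transverse to a geodesic, and yet, when the diameter is maximal, it determines the manifold, the contact form and the metric.

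\subsection{The Bonnet-Myers bound}

Throughout, a \emph{contact manifold} $(M,\omega,g)$ is a connected manifold of dimension $2d+1$, with $d\geq 2$, endowed with a contact form $\omega$ and a compatible metric $g$ on $\distr=\ker\omega$. Compatibility means that $d\omega(X,Y)=g(X,JY)$ on $\distr$, with $J^2=-\mathbb{I}$. Two contact manifolds are \emph{isomorphic} if some diffeomorphism between them preserves $\omega$ and $g$. Completeness and diameter refer to the sub-Riemannian distance $\dist$.

Let $\nabla$ be the Tanno connection, $R$ its curvature, $\tau$ the pseudo-Hermitian torsion and $Q=\nabla J$ the Tanno tensor (see Section~\ref{s:prel}). The structure is CR if $Q=0$, K-contact if $\tau=0$, and Sasakian if both tensors vanish. For a horizontal unit vector $X$ we set
\[
E_X:=\{X,JX\}^\perp\cap\distr,\qquad \Ric^\perp(X):=\sum_{j=1}^{2d-2}R(X,e_j,e_j,X)=\Ric(X)-R(X,JX,JX,X),
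\]
where $\{e_j\}$ is an orthonormal basis of $E_X$.

\begin{theorem}[{\cite[Thm.~5.4]{ABR}}]\label{t:BM}
Let $M$ be a complete contact manifold, and let $\kappa_1>\kappa_2\geq0$. If
\begin{equation}\label{eq:ABR}
\Ric^\perp(X)\geq(2d-2)\kappa_1,\qquad |Q(X,X)|^2\leq(2d-2)\kappa_2
\end{equation}
for all horizontal unit vectors $X$, then $M$ is compact and $\diam M\leq\pi/\sqrt{\kappa_1-\kappa_2}$.
\end{theorem}

The model is the \emph{Hopf sphere}, that is the unit sphere $\Sph^{2d+1}\subset\C^{d+1}$ with the contact form $\omega_{\Sph}=-\frac12\la iz,dz\ra$ and the restriction of the round metric. It is Sasakian, it has $\Ric^\perp=2d-2$, and its diameter is $\pi$.

\subsection{The maximal diameter theorem}

Our main result is the following.

\begin{theorem}[Maximal diameter]\label{t:main}
Under the assumptions of Theorem~\ref{t:BM}, set $\kappa:=\kappa_1-\kappa_2$. Then $\diam M=\pi/\sqrt{\kappa}$ if and only if $(M,\kappa\omega,\kappa g)$ is isomorphic to the Hopf sphere.
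\end{theorem}

In particular the bound is never attained when $\kappa_2>0$. On a CR manifold $\nabla$ is the Tanaka-Webster connection, and the statement reads as follows.

\begin{corollary}\label{c:CR}
A complete strictly pseudoconvex CR manifold of dimension $2d+1\geq5$, with $\Ric^\perp\geq2d-2$ and sub-Riemannian diameter $\pi$, has vanishing torsion and is isomorphic to the Hopf sphere.
\end{corollary}

The Riemannian proofs do not carry over. They rely on the comparison of volumes, eigenvalues or Laplacians, and these involve all the directions transverse to a geodesic. Moreover, if $p$ and $q$ are antipodal on the round sphere, every point lies on a minimizer from $p$ to $q$. This fails on the Hopf sphere, where these minimizers fill only a hypersurface. Thus the equality $\dist(p,q)=\pi$ gives direct information only on a set of measure zero, and a second, global argument is needed to reach the rest of $M$.

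\subsection{Equators}

The two parts of the proof work under a weaker assumption than \eqref{eq:ABR}, namely
\begin{equation}\label{eq:R}
\Ric^\perp(X)-|Q(X,X)|^2\geq 2d-2\qquad\text{for all horizontal unit vectors }X.
\end{equation}
By \cite[Thm.~6.3]{ABR}, this says exactly that the canonical Ricci curvature $\mathfrak{Ric}^c$ is at least $2d-2$ along every unit speed geodesic. If $M$ is complete, it implies that $M$ is compact and $\diam M\leq\pi$ \cite[Thm.~5.1]{ABR}.

Let $\Sph^{2d}:=\Sph^{2d+1}\cap(\R\times\C^d)$. This is the union of the minimizers of the Hopf sphere that join the \emph{poles} $(\pm1,0)$.

\begin{definition}
An \emph{equator} in $M$ is the image of a smooth embedding $\jmath:\Sph^{2d}\to M$ that satisfies $\jmath^*\omega=\omega_{\Sph}|_{\Sph^{2d}}$ and preserves the length of horizontal vectors. It is \emph{totally geodesic} if $\jmath$ maps the horizontal great circles of $\Sph^{2d}$ to curves $c$ with $\nabla_{\dot c}\dot c=0$.
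\end{definition}

The first part produces an equator (Section~\ref{s:equator}).

\begin{theorem}\label{t:exist}
Let $M$ be a complete contact manifold satisfying \eqref{eq:R}, and let $\dist(p,q)=\pi$. Then the union $\Sigma$ of the minimizers from $p$ to $q$ is an equator with poles $p$ and $q$, and $Q$ vanishes at the poles. If one of the tensors $Q$, $\tau$ vanishes at all points of $\Sigma$, then $\Sigma$ is totally geodesic.
\end{theorem}

The second part makes no assumption on the diameter (Sections~\ref{s:chords} and~\ref{s:rigidity}).

\begin{theorem}[Rigidity of equators]\label{t:equator}
A complete contact manifold that satisfies \eqref{eq:R} and contains a totally geodesic equator is isomorphic to the Hopf sphere.
\end{theorem}

For example, suppose that the Hopf sphere is modified in a compact subset of an open hemisphere, by changing the metric, the contact structure or the topology. If \eqref{eq:R} still holds, the result is again the Hopf sphere. The two theorems also give at once the following complement to Theorem~\ref{t:main}.

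\begin{corollary}\label{c:K}
A complete K-contact manifold that satisfies \eqref{eq:R} and has diameter $\pi$ is isomorphic to the Hopf sphere.
\end{corollary}

\subsection{A sphere theorem}

Call a family of closed contact manifolds \emph{precompact} if every sequence in it has a subsequence that, after pull-back by diffeomorphisms, converges smoothly to a closed contact manifold.

\begin{corollary}\label{c:sphere}
For every precompact family there exists $\eps>0$ with the following property. A member of the family that satisfies \eqref{eq:ABR} with $\kappa_1-\kappa_2=1$ and has diameter greater than $\pi-\eps$ is contactomorphic to the standard contact sphere.
\end{corollary}

\subsection{Related results}

Sub-Riemannian diameter bounds go back to Rumin \cite{Rumin} in dimension three. For structures with transverse symmetries they were obtained by semigroup methods \cite{BG}, by Riccati comparison \cite{LLZ} and by Riemannian approximation \cite{BGKT}. For volume and Laplacian comparison on Sasakian manifolds see \cite{AL,LL}, and for recent comparison results without symmetry see \cite{BY,YZZ}. The K\"ahler analogue of $\Ric^\perp$ is the orthogonal Ricci curvature studied by Ni and Zheng \cite{NZ}. To our knowledge, the equality case of Theorem~\ref{t:BM} was open even for Sasakian manifolds. The closest rigidity statement is the CR Obata theorem of Li and Wang \cite{LW}. It concerns the first eigenvalue, under a different curvature bound, and there too the vanishing of the torsion is part of the conclusion.

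Theorem~\ref{t:equator} is modelled on the theorem of Hang and Wang \cite{HW} on the rigidity of the hemisphere under a Ricci lower bound. (The version for scalar curvature, Min-Oo's conjecture, is false \cite{BMN}.) Their proof uses eigenfunctions and the Bochner formula, which need the full Ricci curvature.

Our tools have the following origins. The use of the maximum principle for $\dist(p,\cdot)+\dist(q,\cdot)$ is a classical approach to Cheng's theorem \cite{Esch}. Here the operator is degenerate, and we use Bony's principle \cite{Bony}, as Brendle and Schoen \cite{BS} did in another borderline problem. Theorem~\ref{t:equator} rests on a comparison between chords and arcs by a two-point maximum principle, a method introduced for evolving curves by Huisken \cite{Huisken} and surveyed in \cite{Brendle}. What makes it work in our setting is that sliding an endpoint along a geodesic does not affect the second variation. This allows us to keep both endpoints on a hypersurface while using only the curvature in \eqref{eq:R}.

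\subsection{Final comments and open questions}

We do not know whether \eqref{eq:R} alone can replace \eqref{eq:ABR} in Theorem~\ref{t:main} when both $Q$ and $\tau$ are non-zero. Our results reduce this question to the vanishing of the second fundamental form computed in \eqref{eq:IIQ} and \eqref{eq:IItau}. The constant $\eps$ of Corollary~\ref{c:sphere} comes from a compactness argument, and we have no effective value for it. Finally, it is natural to ask for the structure of complete contact manifolds with $\mathfrak{Ric}^c\geq0$ that contain a line.

\section{Preliminaries}\label{s:prel}

From now on $n:=2d-2$ denotes the dimension of the spaces $E_X$.

\subsection{Contact geometry}

Our conventions are those of \cite{ABR}. In particular $d\omega(X,Y)=X\omega(Y)-Y\omega(X)-\omega([X,Y])$. We extend $g=\la\cdot,\cdot\ra$ to $TM$ so that the Reeb field $X_0$ is a unit vector orthogonal to $\distr$, and we set $JX_0=0$. The Tanno connection \cite{Tanno89} makes $\omega$, $X_0$ and $g$ parallel, and its torsion is
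\begin{equation}\label{eq:torsion}
\Tor(X,Y)=\la X,JY\ra X_0,\qquad \Tor(X_0,X)=\tau X,\qquad X,Y\in\distr,
\end{equation}
where $\tau$ is a symmetric endomorphism of $\distr$. The curvature $R(X,Y,Z,W)=\la R(X,Y)Z,W\ra$, with $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, is skew in the first pair and in the last pair of arguments.

The tensor $Q(X,Y):=(\nabla_YJ)X$ takes values in $\distr$, and it vanishes if one argument is $X_0$. For horizontal vectors, \cite[Lemma~6.8]{ABR} gives:
\begin{itemize}
\item[(Q1)] $\la Q(X,Y),Z\ra$ is skew in $X,Z$, and its cyclic sum is zero;
\item[(Q2)] $Q(X,Y)$ is orthogonal to $X$ and to $JX$;
\item[(Q3)] $Q(JX,JX)=-Q(X,X)$.
\end{itemize}

\begin{remark}\label{r:Q}
If $Q(X,X)=0$ for all $X\in\distr_x$, then $Q$ vanishes at $x$. Indeed $\la Q(X,Y),Z\ra$ is then alternating, so it is one third of its cyclic sum.
\end{remark}

Replacing $(\omega,g)$ by $(\kappa\omega,\kappa g)$ leaves $\nabla$ unchanged, multiplies $\dist$ by $\sqrt\kappa$, and divides the left-hand sides in \eqref{eq:ABR} by $\kappa$.

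For a smooth function $u$, we write $\nabla u$ for the horizontal gradient, and $\nabla^2u(X,Y):=\la\nabla_X\nabla u,Y\ra$ for $X,Y\in\distr$. By \eqref{eq:torsion}, this form is symmetric at the points where $X_0u=0$.

\subsection{Geodesics}

On a complete contact manifold any two points are joined by a minimizer, and every minimizer is a smooth normal geodesic. We parametrize geodesics by unit speed. If $T$ is the velocity and $h$ is the value of the covector on $X_0$, the geodesic equations are \cite[Lemma~6.7]{ABR}
\begin{equation}\label{eq:geod}
\nabla_TT=hJT,\qquad \dot h=\la\tau T,T\ra.
\end{equation}
Hence the geodesics from $p$ are parametrized by their initial data $(T,h)\in S_p\times\R$, where $S_p$ is the unit sphere of $\distr_p$. The next statement is standard in the absence of abnormal minimizers, see \cite[Chapters~8 and~11]{ABB}.

\begin{proposition}\label{p:smooth}
Let $\gamma:[0,\ell]\to M$ be a minimizer from $p$, and let $0<r<\ell$. Then $\dist(p,\cdot)$ is smooth near $\gamma(r)$. Each point near $\gamma(r)$ is joined to $p$ by a unique minimizer, and the map that assigns to the point the length and the initial data of this minimizer is a diffeomorphism onto an open subset of $\R\times S_p\times\R$.
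\end{proposition}

For $X\in\distr$, let $\gamma_X$ be the solution of $\nabla_{\dot c}\dot c=0$ with initial velocity $X$. It is horizontal and has constant speed. We call these curves \emph{straight}. By \eqref{eq:geod}, a geodesic with $h\equiv0$ is straight, but a straight curve need not be a geodesic when $\tau\neq0$.

\subsection{Bony's maximum principle}

Let $C$ be a closed subset of a manifold. A vector field $Y$ is \emph{tangent to $C$} if, in local coordinates, whenever an open ball is disjoint from $C$ and has a point $z\in C$ on its boundary, $Y(z)$ is tangent to that boundary.

\begin{theorem}[{\cite[Thm.~2.1]{Bony}}]\label{t:bony}
If a smooth vector field is tangent to a closed set $C$, then each of its integral curves that meets $C$ is contained in $C$.
\end{theorem}

We need Bony's principle in the following form, whose short proof we recall.

\begin{lemma}\label{l:bony}
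Let $U\subset M$ be open, let $E\subset\distr|_U$ be a smooth subbundle, and let $F\geq0$ be smooth on $U$. Assume that, locally, $\trace_E\nabla^2F\leq C_0|\nabla F|$ for some constant $C_0$. Then the zero set of $F$ is invariant under the local flows of the sections of $E$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:bony} it is enough to check tangency. Suppose that a coordinate ball $B$, with center $o$ and radius $\varrho$, touches the zero set at $z$, and that $E_z$ is not tangent to $\partial B$. After shrinking $B$, we have $F>0$ on $\overline B\setminus\{z\}$. For $N$ large, the function $\chi(x)=e^{-N|x-o|^2}-e^{-N\varrho^2}$ satisfies $\trace_E\nabla^2\chi>C_0|\nabla\chi|$ on a small compact neighborhood $O$ of $z$. For small $\eps>0$, the function $F-\eps\chi$ is positive on $\partial O$ and vanishes at $z$, so it has an interior minimum. There $\trace_E\nabla^2F\geq\eps\trace_E\nabla^2\chi>C_0|\nabla F|$, a contradiction.
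\end{proof}

\section{The second variation}\label{s:second}

Let $\gamma:[0,\ell]\to M$ be a geodesic, and set $E:=E_T$ and $P:=Q(T,T)$. By (Q2), $P$ is a section of $E$. For a section $W$ of $E$ along $\gamma$ we define
\begin{align}
\Dcan W&:=(\nabla_TW)^E-\tfrac12hJW,\nonumber\\
\la\Rcan W,W\ra&:=R(T,W,W,T)+\tfrac14h^2|W|^2-h\la Q(T,W),W\ra-\la P,W\ra^2,\label{eq:Rcan}\\
I(W)&:=\int_0^\ell\big(|\Dcan W|^2-\la\Rcan W,W\ra\big)\,dt.\nonumber
\end{align}
Here $(\cdot)^E$ is the orthogonal projection, and $\Rcan$ is a symmetric endomorphism of $E$. It coincides with the restriction to $E$ of the block $\Rcan^{cc}$ of the canonical curvature \cite[Thm.~6.3]{ABR}. We derive it from the second variation of length, since we need moving endpoints that may be conjugate to each other.

\begin{lemma}\label{l:second}
Let $V=W+\mu T$, where $W$ is a smooth section of $E$ and $\mu$ is a smooth function on $[0,\ell]$. For small $s$ there are horizontal curves from $\gamma_{V(0)}(s)$ to $\gamma_{V(\ell)}(s)$ whose length $L(s)$ is smooth and satisfies
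\[
L(0)=\ell,\qquad L'(0)=\mu(\ell)-\mu(0),\qquad L''(0)=I(W).
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(0,\ell)$ with integral $1$. Choose a smooth family of curves $c_{s,\sigma}$, not necessarily horizontal, from $\gamma_{V(0)}(s)$ to $\gamma_{V(\ell)}(s)$, such that $c_{0,0}=\gamma$, and $\partial_sc=V$, $\partial_\sigma c=\chi JT$ at $s=\sigma=0$. Let $A(s,\sigma,t)$ be the integral of $\omega$ over $c_{s,\sigma}|_{[0,t]}$. At $s=\sigma=0$,
\[
\partial_sA=\int_0^t\la V,JT\ra=0,\qquad \partial_\sigma A=\int_0^t\chi .
\]
By the implicit function theorem, $A(s,\sigma(s),\ell)=0$ for a smooth function $\sigma(s)=O(s^2)$. Move the point $c_{s,\sigma(s)}(t)$ by the Reeb flow for time $-A(s,\sigma(s),t)$. Since this flow preserves $\omega$, we get a family of horizontal curves. It has the required endpoints, and its variation field is $V$.

Denote the derivatives of this family by $\partial_t=T$ and $\partial_s=V+wX_0$, with $V$ horizontal. Then $w=0$ for $s=0$, and also for $t\in\{0,\ell\}$. The vertical and horizontal parts of $\nabla_s\partial_t-\nabla_t\partial_s=\Tor(\partial_s,\partial_t)$ are
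\[
\partial_tw=-\la V,JT\ra,\qquad \nabla_sT=\nabla_tV+w\,\tau T.
\]
At $s=0$ we have $\nabla_t(JT)=P-hT$, and so
\begin{equation}\label{eq:nablaV}
\nabla_tV=(\nabla_tW)^E+\dot\mu\,T+\big(\mu h-\la P,W\ra\big)JT .
\end{equation}
Hence $L'(0)=\int\la\nabla_tV,T\ra=\mu(\ell)-\mu(0)$. Moreover
\[
L''(0)=\int_0^\ell\Big(|\nabla_tV|^2-\dot\mu^2-R(T,V,V,T)+\la\nabla_t\nabla_sV,T\ra+\partial_sw\,\la\tau T,T\ra\Big)dt .
\]
We integrate the last two terms by parts, using \eqref{eq:geod}. There is no boundary term, because the endpoints move along straight curves. These two terms become
\[
\int_0^\ell h\big(\partial_s\la V,JT\ra-\la\nabla_sV,JT\ra\big)dt=\int_0^\ell h\big(\la Q(T,V),V\ra-\la JV,\nabla_tV\ra\big)dt .
\]
We now substitute \eqref{eq:nablaV} and $\la Q(T,V),V\ra=\la Q(T,W),W\ra+\mu\la P,W\ra$. The terms that contain $\mu$ or $P$ add up to
\[
\big(\mu h-\la P,W\ra\big)^2+\mu h\la P,W\ra-\mu h\big(\mu h-\la P,W\ra\big)=\la P,W\ra^2 .
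\]
Since $|(\nabla_tW)^E|^2-h\la JW,\nabla_tW\ra=|\Dcan W|^2-\frac14h^2|W|^2$, we obtain $L''(0)=I(W)$.
\end{proof}

The connection $\Dcan$ is metric, so $E$ has a $\Dcan$-parallel orthonormal frame $e_1,\dots,e_n$ along $\gamma$. As $E$ is $J$-invariant, (Q1) and (Q3) give $\sum_j\la Q(T,e_j),e_j\ra=-\sum_j\la Q(e_j,e_j),T\ra=0$. Therefore
\begin{equation}\label{eq:trace}
\trace\Rcan=\Ric^\perp(T)-|Q(T,T)|^2+\tfrac n4h^2 .
\end{equation}
If $\ddot f+f=0$, an integration by parts gives
\begin{equation}\label{eq:If}
I(fe_j)=\big[f\dot f\big]_0^\ell-\int_0^\ell f^2\big(\la\Rcan e_j,e_j\ra-1\big)dt .
\end{equation}
Under assumption \eqref{eq:R}, it follows that
\begin{equation}\label{eq:index}
\sum_{j=1}^nI(fe_j)\leq n\big[f\dot f\big]_0^\ell-\frac n4\int_0^\ell f^2h^2\,dt .
\end{equation}

\section{Points at maximal distance}\label{s:equator}

This section contains the proof of Theorem~\ref{t:exist}. We assume that $M$ is complete, that \eqref{eq:R} holds, and that $\dist(p,q)=\pi$. Set $u:=\dist(p,\cdot)$ and $v:=\dist(q,\cdot)$.

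\subsection*{Step 1: the minimizers are straight}

Let $\gamma:[0,\pi]\to M$ be a minimizer from $p$ to $q$. By Lemma~\ref{l:second}, $I$ is non-negative on the sections of $E$ that vanish at both ends. Then \eqref{eq:index}, with $f=\sin t$, forces $h\equiv0$ and $I(\sin t\,e_j)=0$ for all $j$. A null vector of a non-negative quadratic form belongs to its kernel, so $W=\sin t\,e_j$ solves $\Dcan^2W+\Rcan W=0$. Thus
\begin{equation}\label{eq:extremal}
h\equiv0\quad\text{and}\quad\Rcan\equiv\mathbb I\qquad\text{along every minimizer from $p$ to $q$.}
\end{equation}
In particular, the minimizers from $p$ to $q$ are the straight curves $\gamma_\theta$ with $\theta$ in the non-empty closed set
\[
\Theta:=\{\theta\in S_p\mid\gamma_\theta(\pi)=q\}.
\]

\subsection*{Step 2: all directions occur}

Let $U$ be the largest open set on which $u$ and $v$ are smooth and take values in $(0,\pi)$. Consider on $U$ the function $F:=u+v-\pi\geq0$. By Proposition~\ref{p:smooth}, its zero set is
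\[
Z=\{\gamma_\theta(r)\mid\theta\in\Theta,\ 0<r<\pi\}.
\]
Let $x\in U$ and $r=u(x)$. A minimizer from $p$ to $x$ has final velocity $\nabla u$. Extend a unit vector $e\in E_{\nabla u}$ to a $\Dcan$-parallel section along it. Lemma~\ref{l:second} gives
\begin{equation}\label{eq:hess}
\nabla^2u(e,e)\leq I\Big(\frac{\sin t}{\sin r}\,e\Big).
\end{equation}
By \eqref{eq:index}, the trace of $\nabla^2u$ on $E_{\nabla u}$ is at most $n\cot u$. Likewise, the trace of $\nabla^2v$ on $E_{\nabla v}=E_{-\nabla v}$ is at most $n\cot v$. The unit vectors $\nabla u$ and $-\nabla v$ differ by $\nabla F$. Hence, writing $E:=E_{\nabla u}$, we have locally in $U$
\[
\trace_E\nabla^2F\leq n(\cot u+\cot v)+C_0|\nabla F|\leq C_0|\nabla F| ,
\]
where the second inequality holds because $\pi\leq u+v<2\pi$. By Lemma~\ref{l:bony}, the flows of the sections of $E$ preserve $Z$. They also preserve $u$.

Fix $z=\gamma_\theta(r)\in Z$ and an orthonormal frame $Y_1,\dots,Y_n$ of $E$ near $z$, with $Y_2=JY_1$. This is possible because $d\geq2$. We have $\omega([Y_1,Y_2])=-d\omega(Y_1,JY_1)=1$. So, for small $\delta\neq0$, the vector field $e^{-\delta Y_1}_*Y_2=Y_2+\delta[Y_1,Y_2]+O(\delta^2)$ is not horizontal at $z$. It follows that
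\[
(s_0,\dots,s_n)\mapsto e^{s_1Y_1}\circ\dots\circ e^{s_nY_n}\circ e^{-\delta Y_1}\circ e^{s_0Y_2}\circ e^{\delta Y_1}(z)
\]
is an immersion of a neighborhood of $0\in\R^{2d-1}$, with values in $Z\cap\{u=r\}$. In the coordinates of Proposition~\ref{p:smooth}, it takes values in $\{r\}\times\Theta\times\{0\}$. As $\dim S_p=2d-1$, the set $\Theta$ contains a neighborhood of $\theta$. Being open and closed,
\begin{equation}\label{eq:all}
\Theta=S_p .
\end{equation}

Therefore $Z=\Sigma\setminus\{p,q\}$ is a hypersurface, and $(r,\theta)\mapsto\gamma_\theta(r)$ is a diffeomorphism from $(0,\pi)\times S_p$ onto $Z$. From now on we use it as an identification. On $Z$ we write $T:=\partial_r=\nabla u$ and $\nu:=JT$. The immersion above shows that $TZ$ contains $E$ and a non-horizontal vector. Hence
\[
K:=TZ\cap\distr=E\oplus\R T,
\]
and $\nu$ is a unit normal to $K$ in $\distr$.

\subsection*{Step 3: the induced structure}

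By \eqref{eq:If}, \eqref{eq:extremal} and \eqref{eq:hess}, a unit vector $e\in E$ at a point of $Z$ satisfies $\nabla^2u(e,e)\leq\cot r$. In the same way $\nabla^2v(e,e)\leq\cot(\pi-r)=-\cot r$. Both are equalities, since $F$ attains its minimum on $Z$. The differential of $u$ is the covector of the minimizer, so $X_0u=h=0$ on $Z$, and $\nabla^2u$ is symmetric there. This determines the $E$-component of $\nabla_aT$ for a section $a$ of $E$ over $Z$.

Next, $d\omega(T,a)=0$, so $[T,a]=\nabla_Ta-\nabla_aT$ is a section of $K$. Thus $\la\nabla_aT,\nu\ra=\la\nabla_Ta,\nu\ra=-\la P,a\ra$. In conclusion,
\begin{equation}\label{eq:shape}
\nabla_TT=0,\qquad\nabla_aT=\cot r\;a-\la P,a\ra\nu,\qquad a\in E .
\end{equation}

Let $\alpha:=-\frac12\la J\theta,d\theta\ra$ be the standard contact form of $S_p$. Its differential is $d\alpha(\zeta,\zeta')=\la\zeta,J\zeta'\ra$, and its Reeb field is $\xi:=-2J\theta$. For $\zeta\in T_\theta S_p$, let $Y(r)\in T_{\gamma_\theta(r)}Z$ be the corresponding coordinate vector. As $r\to0$, we have $Y=r\zeta+O(r^2)$ in a local trivialization. Since $\omega(T)=0$ and $[T,Y]=0$,
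\begin{equation}\label{eq:omegaY}
\partial_r\,\omega(Y)=d\omega(T,Y)=-\la\nu,Y\ra .
\end{equation}
On $TZ$, the form $\la\nu,\cdot\ra$ vanishes on $K=\ker\omega$, so it is a multiple of $\omega$. Hence the forms induced by $\omega$ on the spheres $\{r\}\times S_p$ are positive multiples of each other. Equation \eqref{eq:omegaY} also gives $\omega(Y)=r^2\alpha(\zeta)+O(r^3)$. Therefore $\omega|_Z=A\alpha$ for a positive function $A$, and $E$ corresponds to $\ker\alpha\subset TS_p$.

For $\zeta\in\ker\alpha$, \eqref{eq:shape} gives $\partial_r|Y|^2=2\la\nabla_YT,Y\ra=2\cot r\,|Y|^2$, that is $|Y|=\sin r\,|\zeta|$. On $E$ we have $d\omega=A\,d\alpha$, and the forms $d\omega|_E$ and $d\alpha|_{\ker\alpha}$ have operator norm one for the respective metrics. So $A=\sin^2r$, and we have proved that
\begin{equation}\label{eq:induced}
\omega|_Z=\sin^2r\;\alpha,\qquad g|_K=\big(dr^2+\sin^2r\,|d\theta|^2\big)\big|_K .
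\end{equation}

Identify $(\distr_p,J)$ with $\C^d$ by a unitary map, and set $\jmath(\cos r,\sin r\,\theta):=\gamma_\theta(r)$ for $r\in[0,\pi]$. This is a bijection from $\Sph^{2d}$ onto $\Sigma$. It is a smooth immersion near the pole $r=0$, because $\gamma_\theta(r)$ is the image of $r\theta$ under the exponential map of $\nabla$.

For the other pole we repeat the construction starting from $q$. The two systems of polar coordinates differ by $(r,\theta)\mapsto(\pi-r,\beta(\theta))$, where $\beta(\theta)=-\dot\gamma_\theta(\pi)\in S_q$. By \eqref{eq:induced}, the diffeomorphism $\beta$ preserves the standard contact forms and the metrics on their kernels. It then preserves the Reeb fields, so it is an isometry of round spheres, hence the restriction of a linear isometry. Thus $\jmath$ is a smooth immersion near $r=\pi$ too. The formulas \eqref{eq:induced} hold also on $\Sph^{2d}$ with its own structure, and so $\Sigma$ is an equator.

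\subsection*{Step 4: the second fundamental form}

We regard $\xi$ as a vector field on $Z$, and we first express it in terms of $X_0$ and $\nu$. The orthogonal complement of $K$ in $TZ$ is spanned by a vector of the form $X_0+\varphi\nu$. This vector is tangent to the spheres $\{r\}\times S_p$, as $X_0u=0$, and it is $d\omega$-orthogonal to $E$. So it equals $\xi/\sin^2r$. Taking $Y=\xi$ in \eqref{eq:omegaY}, we find $\la\nu,\xi\ra=-\sin2r$, that is
\begin{equation}\label{eq:xi}
\xi=\sin^2r\;X_0-\sin2r\;\nu .
\end{equation}

In particular $K$ has the same orthogonal complement in $TZ$ for $g$ and for the round metric. By \eqref{eq:induced}, the two metrics then agree on $K\times TZ$. For sections $X,Y$ of $K$, \eqref{eq:torsion} gives
\[
\la\nabla_XX,Y\ra=X\la X,Y\ra-\tfrac12Y|X|^2-\la X,[X,Y]\ra ,
\]
and the Levi-Civita connection of the round metric obeys the same formula. Hence, if $c$ is the image of a horizontal great circle, the $K$-component of $\nabla_{\dot c}\dot c$ vanishes. In other words, on $Z$,
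\[
\nabla_{\dot c}\dot c=\II(\dot c)\,\nu,\qquad\text{where}\quad\II(X):=-\la\nabla_X\nu,X\ra,\quad X\in K .
\]
So $\Sigma$ is totally geodesic if $\II\equiv0$.

We compute $\II$ in two ways. First, $\nabla_X\nu=Q(T,X)+J\nabla_XT$, and \eqref{eq:shape} gives
\begin{equation}\label{eq:IIQ}
\II(a+\mu T)=-\la Q(T,a),a\ra-2\mu\la P,a\ra,\qquad a\in E,\ \mu\in\R .
\end{equation}
Second, by \eqref{eq:induced} the flow of $\xi$ preserves $K$ and $g|_K$. Extend $X\in K$ to a local section that commutes with $\xi$. Then
\[
0=\la\nabla_\xi X,X\ra=\la\nabla_X\xi+\Tor(\xi,X),X\ra=\sin2r\;\II(X)+\sin^2r\,\la\tau X,X\ra ,
\]
by \eqref{eq:xi}. Thus
\begin{equation}\label{eq:IItau}
2\cos r\;\II(X)=-\sin r\,\la\tau X,X\ra,\qquad X\in K .
\end{equation}

If $Q$ vanishes on $\Sigma$, then $\II\equiv0$ by \eqref{eq:IIQ}. If $\tau$ vanishes on $\Sigma$, then $\II\equiv0$ by \eqref{eq:IItau} and continuity. In general, \eqref{eq:IItau} shows that $\II$ tends to zero as $r\to0$. Comparing $\mu=1$ and $\mu=-1$ in \eqref{eq:IIQ}, we see that $P$ tends to zero too. So $Q(\theta,\theta)=0$ for all $\theta\in S_p$, and $Q$ vanishes at $p$ by Remark~\ref{r:Q}. The same holds at $q$, and Theorem~\ref{t:exist} is proved.\qed

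\section{Chords of an equator}\label{s:chords}

We show that a totally geodesic equator admits no shortcut through the rest of the manifold. We identify it with the unit sphere $\Sph^{2d}\subset\R^{2d+1}$, and we denote the Euclidean scalar product by a dot. The space $K_x:=T_x\Sigma\cap\distr_x$ is a hyperplane of $\distr_x$, except at the two poles, where it is all of $\distr_x$. On $K_x$, the Euclidean norm agrees with that of $g$.

\begin{proposition}\label{p:chord}
Let $M$ be a complete contact manifold satisfying \eqref{eq:R}, and let $\Sigma\subset M$ be a totally geodesic equator. Then
\[
2\sin\frac{\dist(x,y)}2\geq|x-y|,\qquad\forall\,x,y\in\Sigma .
\]
In particular $\dist(x,-x)=\pi$ for every $x\in\Sigma$.
\end{proposition}

\begin{proof}
Recall that $\dist\leq\pi$. On $\Sigma\times\Sigma$ we set
\[
\phi(x,y):=\sin\frac{\dist(x,y)}2,\qquad\psi(x,y):=\frac{|x-y|}2 .
\]
Assume by contradiction that $\phi<c_0\psi$ somewhere, with $c_0<1$.

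\smallskip
\emph{Step 1: choice of the chord.} Given $z\in\Sigma$, choose a smooth retraction of a neighborhood of $z$ onto $\Sigma$ whose differential at $z$, restricted to $\distr_z$, is the orthogonal projection onto $K_z$. As a map into $\R^{2d+1}$, it stretches horizontal vectors near $z$ by at most $1+o(1)$. Hence $|x-y|\leq(1+o(1))\dist(x,y)$ as $x,y\to z$ in $\Sigma$. Fix $c_1\in(c_0,1)$. By compactness, there is $\eta>0$ such that $\phi\geq c_1\psi$ whenever $\psi\leq\eta$.

Choose $\eps>0$ so small that $c_0(\eta+\eps)<c_1\eta$ and $c_0(1+\eps)<1$. Let $c$ be the minimum of $\phi/(\psi+\eps)$ on the compact set $\{\psi\geq\eta\}$. Then $0<c<c_0$, and the minimum is attained at a pair $(x,y)$ with $\psi>\eta$. So $\phi-c\psi$ has a local minimum at $(x,y)$. Write $\ell:=\dist(x,y)$ and $\psi:=\psi(x,y)$. We have
\begin{equation}\label{eq:gap}
\sin\frac\ell2-c\psi=c\eps>0 .
\end{equation}
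In particular $0<\ell<\pi$. The number $k:=c^{-1}\cos(\ell/2)$ satisfies
\begin{equation}\label{eq:k}
k^2=c^{-2}-(\psi+\eps)^2>(1+\eps)^2-(\psi+\eps)^2\geq1-\psi^2 .
\end{equation}
Finally, we write
\[
x=\mathbf m+\psi\,\mathbf n,\qquad y=\mathbf m-\psi\,\mathbf n,\qquad\text{with}\quad|\mathbf n|=1,\quad\mathbf m\cdot\mathbf n=0,\quad|\mathbf m|^2=1-\psi^2 .
\]

\smallskip
\emph{Step 2: first variation.} Let $\gamma:[0,\ell]\to M$ be a minimizer from $x$ to $y$, with velocity $T$. Let $a\in K_x$ and $b\in K_y$ be orthogonal to $JT$, and let $V=W+\mu T$ be as in Lemma~\ref{l:second}, with $V(0)=a$ and $V(\ell)=b$. Since $\Sigma$ is totally geodesic, $\gamma_a$ and $\gamma_b$ are great circles of $\Sigma$. Set $\Psi(s):=\frac12|\gamma_a(s)-\gamma_b(s)|$. For small $s$ we have $\dist(\gamma_a(s),\gamma_b(s))\leq L(s)<\pi$, and so
\begin{equation}\label{eq:min}
s\mapsto\sin\frac{L(s)}2-c\,\Psi(s)\qquad\text{has a local minimum at }s=0 .
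\end{equation}
Now $L'(0)=\la b,T\ra-\la a,T\ra$ and $\Psi'(0)=\frac12(a-b)\cdot\mathbf n$. Taking first $b=0$ and then $a=0$, we obtain
\begin{equation}\label{eq:first}
a\cdot\mathbf n=-k\la a,T\ra,\qquad b\cdot\mathbf n=-k\la b,T\ra .
\end{equation}
As $a\cdot x=0$ and $x\cdot\mathbf n=\psi$, we have $(a\cdot\mathbf n)^2\leq(1-\psi^2)|a|^2$. By \eqref{eq:k} and \eqref{eq:first}, the choice $a=T(0)$ is then impossible. So $T(0)\notin K_x$, and likewise $T(\ell)\notin K_y$. It follows that $\distr_x=K_x\oplus\R T(0)$ and $\distr_y=K_y\oplus\R T(\ell)$.

\smallskip
\emph{Step 3: second variation of the chord.} Let $e_1,\dots,e_n$ be a $\Dcan$-parallel orthonormal frame of $E_T$ along $\gamma$. By Step 2, there are unique real numbers $\lambda_j,\mu_j$ such that
\[
a_j:=e_j(0)+\lambda_jT(0)\in K_x,\qquad b_j:=e_j(\ell)+\mu_jT(\ell)\in K_y .
\]
Let $f(t):=\cos(t-\ell/2)/\cos(\ell/2)$. We apply Step 2 to a field with $E_T$-component $fe_j$ and boundary values $a_j,b_j$, and we denote the resulting functions by $L_j$ and $\Psi_j$. By Lemma~\ref{l:second} and \eqref{eq:index},
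\[
L_j'(0)=\mu_j-\lambda_j,\qquad\sum_{j=1}^nL_j''(0)\leq n\big[f\dot f\big]_0^\ell=-2n\tan\frac\ell2 .
\]
Therefore
\begin{equation}\label{eq:chord2}
\sum_{j=1}^n\frac{d^2}{ds^2}\bigg|_{s=0}\sin\frac{L_j}2\leq-\Lambda\sin\frac\ell2,\qquad\text{where}\quad\Lambda:=\sum_{j=1}^n\Big(1+\frac{(\lambda_j-\mu_j)^2}4\Big).
\end{equation}

\smallskip
\emph{Step 4: second variation of the Euclidean distance.} The great circles $\gamma_{a_j}$ and $\gamma_{b_j}$ have Euclidean accelerations $-|a_j|^2x$ and $-|b_j|^2y$ at $s=0$. If $w_j$ is the component of $a_j-b_j$ orthogonal to $\mathbf n$, we get
\[
\Psi_j''(0)=\frac{|w_j|^2}{4\psi}-\frac\psi2\big(|a_j|^2+|b_j|^2\big)=\frac{|w_j|^2}{4\psi}-\psi-\frac\psi2\big(\lambda_j^2+\mu_j^2\big).
\]
The relations $a_j\cdot x=b_j\cdot y=0$ and \eqref{eq:first} give $a_j\cdot\mathbf m=k\psi\lambda_j$ and $b_j\cdot\mathbf m=-k\psi\mu_j$. Hence $w_j\cdot\mathbf m=k\psi(\lambda_j+\mu_j)$. Since $|\mathbf m|<k$ by \eqref{eq:k}, we have $|w_j|\geq\psi|\lambda_j+\mu_j|$. Substituting and summing,
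\begin{equation}\label{eq:arc2}
\sum_{j=1}^n\Psi_j''(0)\geq-\Lambda\psi .
\end{equation}
By \eqref{eq:min}, \eqref{eq:chord2} and \eqref{eq:arc2}, we conclude that $0\leq-\Lambda\big(\sin(\ell/2)-c\psi\big)$. This contradicts \eqref{eq:gap}.
\end{proof}

\section{Rigidity theorems}\label{s:rigidity}

\subsection{Proof of Theorem~\ref{t:equator}}

Call $x\in M$ \emph{extremal} if some point is at distance $\pi$ from $x$. For any $x\in M$, set
\[
\Sigma_x:=\{\gamma_\theta(r)\mid\theta\in S_x,\ 0\leq r\leq\pi\}.
\]
If $x$ is extremal, then by \eqref{eq:all} $\Sigma_x$ is the equator given by Theorem~\ref{t:exist}. Moreover, \eqref{eq:geod} and \eqref{eq:extremal} give
\begin{equation}\label{eq:tau0}
\la\tau\dot\gamma_\theta(r),\dot\gamma_\theta(r)\ra=0,\qquad\forall\,\theta\in S_x,\ r\in[0,\pi].
\end{equation}
Let $\mathcal A$ be the set of extremal points $x$ such that $\tau$ vanishes at all points of $\Sigma_x$. It is closed, since $M$ is compact. If $x\in\mathcal A$, then $\Sigma_x$ is totally geodesic by Theorem~\ref{t:exist}.

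\subsubsection*{Step 1: every totally geodesic equator $\Sigma$ is contained in $\mathcal A$}

By Proposition~\ref{p:chord}, all points of $\Sigma$ are extremal. The straight curves define a flow on the bundle $SM$ of horizontal unit vectors. This flow is transverse to the hypersurface $SM|_\Sigma$ at the vectors that are not tangent to $\Sigma$. Hence
\[
\mathcal U:=\{\dot\gamma_\theta(r)\mid x\in\Sigma,\ \theta\in S_x\setminus T_x\Sigma,\ 0<r<\pi\}
\]
is open in $SM$. By \eqref{eq:tau0}, the quadratic form of $\tau$ vanishes on $\mathcal U$. A quadratic form that vanishes on a non-empty open subset of the unit sphere is zero, so $\tau=0$ at the base point of every vector of $\mathcal U$. If $x\in\Sigma$ is not one of the two poles, these base points contain a dense subset of $\Sigma_x$, and so $x\in\mathcal A$. As $\mathcal A$ is closed, $\Sigma\subset\mathcal A$.

\subsubsection*{Step 2: the structure is Sasakian}

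By Step 1, $\mathcal A$ is non-empty, and $\Sigma_x\subset\mathcal A$ for all $x\in\mathcal A$. So, for every $x\in\mathcal A$ and $X\in\distr_x$, the point $\gamma_X(s)$ belongs to $\mathcal A$ for small $s$ of either sign. Thus every horizontal vector field is tangent to $\mathcal A$. By Theorem~\ref{t:bony} and the Chow-Rashevskii theorem, $\mathcal A=M$. Hence $\tau\equiv0$ and every point is extremal. By Theorem~\ref{t:exist}, $Q\equiv0$.

\subsubsection*{Step 3: the curvature}

Let $p\in M$ and $\theta\in S_p$. On $\Sigma_p$ we use the notation of Section~\ref{s:equator}. We have $[T,\xi]=0$, $\nabla_TT=0$, and now also $\nabla_T\nu=0$. Since $\tau=0$, the vector $\nabla_\xi T$ is the horizontal part of $\nabla_T\xi$, which is $-2\cos2r\;\nu$ by \eqref{eq:xi}. Therefore $R(T,\xi)T=\nabla_T\nabla_\xi T=4\sin2r\;\nu$. Using \eqref{eq:xi} again,
\[
\sin^2r\;R(T,X_0,T,JT)+\sin2r\;R(T,JT,JT,T)=4\sin2r .
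\]
We divide by $\sin2r$ and let $r\to0$. This gives $R(\theta,J\theta,J\theta,\theta)=4$ for all horizontal unit vectors.

In the usual normalization of Sasakian geometry \cite{Blair}, the contact form is $2\omega$ and the Riemannian metric is $g|_{\distr}+4\omega^2$. For this metric, the plane spanned by $\theta$ and $J\theta$ has sectional curvature $R(\theta,J\theta,J\theta,\theta)-3=1$. By Tanno's classification \cite{Tanno69}, a complete, simply connected Sasakian manifold in which all these planes have curvature $1$ is isomorphic to the unit sphere. So the universal cover of $M$ is the Hopf sphere.

\subsubsection*{Step 4: the fundamental group}

Let $\dist(p,q)=\pi$, and fix a lift $\tilde p$ of $p$. Every lift of $q$ is at distance at least $\pi$ from $\tilde p$, hence exactly $\pi$. By \eqref{eq:all}, applied to the Hopf sphere, only one point is at distance $\pi$ from $\tilde p$. So $q$ has only one lift, and the covering is trivial.\qed

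\subsection{Proof of Theorem~\ref{t:main}}

After rescaling we may assume that $\kappa_1-\kappa_2=1$, so that \eqref{eq:R} holds. The Hopf sphere has diameter $\pi$, by Theorem~\ref{t:BM} and because its distance dominates the round one. Conversely, let $\diam M=\pi$. As $M$ is compact, there are points $p,q$ with $\dist(p,q)=\pi$. Take a minimizer from $p$ to $q$, with initial velocity $\theta$. Along it, $h=0$ and $\trace\Rcan=n$ by \eqref{eq:extremal}. By Theorem~\ref{t:exist}, $Q$ vanishes at $p$. Evaluating \eqref{eq:trace} at $p$, we find
\[
n=\Ric^\perp(\theta)\geq n\kappa_1=n(1+\kappa_2).
\]
Thus $\kappa_2=0$, and $Q\equiv0$ on $M$ by \eqref{eq:ABR} and Remark~\ref{r:Q}. The equator given by Theorem~\ref{t:exist} is then totally geodesic, and Theorem~\ref{t:equator} applies.\qed

\subsection{Proof of Corollary~\ref{c:sphere}}

If the statement fails, there is a sequence of counterexamples whose diameters tend to $\pi$. After passing to a subsequence, we may view them as structures $(\omega_i,g_i)$ on a fixed closed manifold $M$, converging smoothly to $(\omega,g)$. The curvature assumption amounts to
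\[
\min_{|X|=1}\Ric^\perp(X)-\max_{|X|=1}|Q(X,X)|^2\geq n ,
\]
with $X$ horizontal, and so it passes to the limit. By Gray's stability theorem, for large $i$ there are diffeomorphisms that converge smoothly to the identity and map $\ker\omega$ to $\ker\omega_i$. The pull-backs of the $g_i$ are metrics on $\ker\omega$ that converge uniformly to $g$. Hence the diameters converge, and $(M,\omega,g)$ has diameter $\pi$. By Theorem~\ref{t:main} it is the Hopf sphere. Then $(M,\ker\omega_i)$ is the standard contact sphere for large $i$, a contradiction.\qed

\end{document}
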